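\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Hofer's metric and sliding level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Usher proved that the Hamiltonian diffeomorphism group of a closed symplectic manifold contains an infinite-dimensional quasi-flat for Hofer's metric whenever some nonconstant autonomous Hamiltonian has no nonconstant contractible closed orbits. We give a short proof, which also shows that his embedding is an isometry for the oscillation norm. In place of the boundary depth we use a single spectral invariant. Its dependence on the choice of a generating path is overcome by sliding the level sets of the Hamiltonian, a deformation which leaves the action spectrum fixed.
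\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold. A smooth function $K\co[0,1]\times M\to\R$, with $K_t=K(t,\cdot)$, determines a vector field $X_K$ by $\omega(\cdot,X_K)=dK_t$. We denote its flow by $\phi_K^t$, and the group of all time-one maps $\phi_K^1$ by $Ham(M,\omega)$. Hofer's metric on this group is $d(\phi,\psi)=\|\phi^{-1}\psi\|$, where
\[
\|\phi\|=\inf\{\osc K\mid \phi_K^1=\phi\},\qquad \osc K=\int_0^1(\max K_t-\min K_t)\,dt.
\]
Let $\R^\infty$ be the space of real sequences $v=(v_i)_{i\geq1}$ with finitely many nonzero terms. Put $\osc(v)=\max_iv_i-\min_iv_i$ and $\|v\|_{\ell_\infty}=\max_i|v_i|$. Since some $v_i$ vanishes, $\|v\|_{\ell_\infty}\leq\osc(v)$.

\begin{theorem}\label{main}
Let $H\co M\to\R$ be a nonconstant smooth function, and assume that every contractible closed orbit of $X_H$ is constant. Then there is a homomorphism $\Phi\co\R^\infty\to Ham(M,\omega)$ satisfying
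\[
\|v-w\|_{\ell_\infty}\leq d(\Phi(v),\Phi(w))=\osc(v-w)\qquad(v,w\in\R^\infty).
\]
In particular $Ham(M,\omega)$ has infinite Hofer diameter.
\end{theorem}

With ``$\leq$'' in place of ``$=$'' this is the main theorem of Usher's paper \cite[Theorem 1.1]{U13}, where many examples satisfying the hypothesis may be found. The construction of $\Phi$ is his, and extends one of Py \cite{Py}. What is offered here is a new proof of the lower bound. We do not treat the Lagrangian results of \cite{U13}.

We fix $H$ as in the theorem for the rest of the paper. Its critical values form a compact set of measure zero, so after composing $H$ with an affine map we may assume that \emph{$[0,1]$ lies in the image of $H$ and consists of regular values}. Let $C_c^\infty(0,1)$ be the space of smooth functions on $\R$ with compact support in $(0,1)$. Theorem \ref{main} is a direct consequence of the following; both are proven in Section \ref{proofs}.

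\begin{theorem}\label{norm}
For every $f\in C_c^\infty(0,1)$ we have $\|\phi^1_{f\circ H}\|=\max f-\min f$.
\end{theorem}

It was known well before \cite{U13} that the path $\{\phi^t_{f\circ H}\}$ is shortest in its homotopy class; see McDuff--Slimowitz \cite{MSl}, Oh \cite{Oh05b} and Schlenk \cite{Schl}. The difficulty in Theorem \ref{norm} lies in the other homotopy classes. (A rotation of $S^2$ through three quarters of a turn is shortest in its class, but is beaten by a quarter turn the other way.) The usual remedy is to control the effect of $\pi_1(Ham(M,\omega))$ on spectral invariants, and this takes hypotheses on $M$. Schwarz \cite{Sc} assumes asphericity, McDuff \cite{M} imposes conditions on Chern numbers or Gromov--Witten invariants, and the recent results of Sun \cite{Sun} and Jo--Kang \cite{JK} concern negatively monotone and monotone manifolds. Usher remarks in \cite{U13} that the equality in Theorem \ref{main} holds when the asymptotic spectral invariants descend to $Ham(M,\omega)$. To reach all $M$ he turns instead to the boundary depth, later understood as the length of the longest finite bar in a barcode \cite{UZ}.

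\subsection{Sliding}
We keep the spectral invariant $c$, and make no attempt to compute the effect of a loop on it. Let $G$ be any Hamiltonian with $\phi_G^1=\phi^1_{f\circ H}$, and let $\theta_s$ be a compactly supported flow on $(0,1)$. Compose the flow of $G$ with that of $(f\circ\theta_s-f)\circ H$. The resulting path differs from the flow of $f\circ\theta_s\circ H$ by a loop that is independent of $s$. The critical values of $f\circ\theta_s$ are also independent of $s$, so the action spectrum does not move, and neither does $c$. But if $\theta_1$ takes a minimum point of $f$ to a maximum point, then the Hamiltonian that we have composed with has spectral invariant $\max f-\min f$. This can leave $c$ unchanged only if $\osc G\geq\max f-\min f$.

Deforming a Hamiltonian while fixing its spectrum is a familiar device: see \cite{Sc}, \cite{Os}, \cite[Section 3]{U10}, and \cite{AS} for a recent use with autonomous Hamiltonians. That a loop merely shifts the spectrum goes back to Seidel \cite{Se}. To my knowledge, the use of sliding to handle all homotopy classes at once is new, as is the equality in Theorem \ref{main} for general $M$.

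From Floer theory we need three standard properties of $c$, and Oh's formula for $c$ on a Morse function without fast orbits. That formula holds on every closed symplectic manifold (it applies to the rotation above) and by itself says nothing about other homotopy classes. Like the argument of \cite{U13}, it rests on the circle symmetry of the Floer equation. However, it concerns just one generator of the Floer complex, at which no gradient line ends. We therefore need no comparison of the Floer and Morse differentials, and no transversality theorem for gradient lines as in the appendix of \cite{U13}. The theory of the boundary depth, its duality theorem and its computation from sublevel sets are not needed either, nor are the quantum product and the Seidel representation.

\subsection{Outline of the paper}
Section \ref{spectral} states the facts about $c$ that we use. Section \ref{sliding} shows that $c$ is invariant under sliding, and Section \ref{proofs} deduces the theorems. The Appendix recalls the short argument for Oh's formula, so that the reader can see what that citation contains.

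\section{The spectral invariant}\label{spectral}

The path $\phi_K^t\phi_{K'}^t$ is generated by
\[
(K\#K')(t,x)=K(t,x)+K'\big(t,(\phi_K^t)^{-1}(x)\big),
\]
and the operation $\#$ is associative. By a \emph{contractible $1$-periodic orbit} of $K$ we mean a contractible loop of the form $\gamma(t)=\phi_K^t(x)$, $0\leq t\leq1$. The spectrum $\Spec(K)$ is the set of actions
\[
\mathcal{A}_K([\gamma,w])=-\int_{D^2}w^*\omega+\int_0^1K(t,\gamma(t))\,dt,
\]
where $\gamma$ is such an orbit and $w$ is a disc with boundary $\gamma$. We call $K$ \emph{nondegenerate} if, for each such orbit, $1$ is not an eigenvalue of $d_{\gamma(0)}\phi_K^1$.

For nondegenerate $K$ the capped orbits $[\gamma,w]$ generate the Floer complex, which we take with rational coefficients. The Oh--Schwarz invariant $c(K)$ is the infimal action level of a cycle representing the fundamental class of $M$. It extends to all $K$ by continuity.

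\begin{prop}[\cite{Sc}, \cite{Oh05a}, \cite{U08}]\label{axioms}
On any closed symplectic manifold the following hold.
\begin{itemize}
\item[(i)] $c(0)=0$, and
\[
\int_0^1\min(K_t-K'_t)\,dt\leq c(K)-c(K')\leq\int_0^1\max(K_t-K'_t)\,dt.
\]
\item[(ii)] If $K$ is nondegenerate then $c(K)\in\Spec(K)$.
\item[(iii)] If the paths $\phi_K^t$ and $\phi_{K'}^t$ are homotopic rel endpoints, and $K_t$ and $K'_t$ have the same mean value for each $t$, then $c(K)=c(K')$.
\end{itemize}
\end{prop}

These properties are collected in \cite[Theorem 2.1]{U10}, in whose notation $c(K)=\rho(-K;1)$.\footnote{As usual, $K$ is made periodic in $t$ by a reparametrization of time, which affects none of the statements. Property (ii) comes from the algebraic theorem of \cite{U08} that the infimum defining $c$ is attained. Noncontractible orbits do not enter the complex, so no condition on them is required.} We will not assume (ii) for degenerate $K$, since $\omega$ may be irrational. This is the reason for the approximation in Lemma \ref{approx} below.

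\begin{dfn}\label{adm}
A smooth function $F\co M\to\R$ is \emph{admissible} if
\begin{itemize}
\item[(a)] every contractible closed orbit of $X_F$ of period at most $1$ is constant, and
\item[(b)] for each critical point $p$ and each $t\in(0,1]$, $1$ is not an eigenvalue of $d_p\phi_F^t$.
\end{itemize}
By (b), such a function is Morse.
\end{dfn}

\begin{prop}[{Oh \cite[Theorem IV]{Oh05b}; see also \cite[Theorem 4.4]{U10}}]\label{oh}
If $F$ is admissible then $c(F)=\max F$.
\end{prop}

\section{Invariance under sliding}\label{sliding}

In this section $\theta_s\co\R\to\R$ is the flow of a vector field $\xi\in C_c^\infty(0,1)$. We first approximate the family $f\circ\theta_s\circ H$ by admissible functions, keeping its critical values constant. Flattening a function before perturbing it is an idea from \cite{Schl} and \cite{U10}.

\begin{lemma}\label{approx}
Given $f\in C_c^\infty(0,1)$ and $\delta>0$, there is a smooth family of admissible functions $F_s$, $0\leq s\leq1$, all with the same critical values, such that $\|F_s-f\circ\theta_s\circ H\|_{C^0}<\delta$.
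\end{lemma}

\begin{proof}
We are free to replace $f$ by a uniformly close function. Approximate $f$ by a step function and smooth out each jump. In this way we may assume that $\{f'\neq0\}$ is the union of the interiors of disjoint closed intervals $I_1,\ldots,I_k\subset(0,1)$. Let $\sigma_j=\pm1$ be the sign of $f'$ inside $I_j$.

Choose a Morse function $m\co M\to\R$ equal to $\sigma_jH$ near $H^{-1}(I_j)$ for each $j$. This is possible because $H$ has no critical points on these disjoint compact sets: extend arbitrarily, and perturb away from them. Fix a Riemannian metric, and let $\Theta_s$ be the flow on $M$ of $\xi(H)\nabla H/|\nabla H|^2$, extended by zero over the critical points of $H$. Then $H\circ\Theta_s=\theta_s\circ H$. For $\ep>0$ put
\[
F_s=(f\circ H+\ep m)\circ\Theta_s=f\circ\theta_s\circ H+\ep\, m\circ\Theta_s.
\]
The critical values are independent of $s$ because $\Theta_s$ is a diffeomorphism, and the $C^0$ estimate holds for small $\ep$. It remains to check admissibility.

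Near $W_{j,s}=H^{-1}(\theta_s^{-1}(I_j))$ we have $F_s=(f+\ep\sigma_j\,\mathrm{id})\circ\theta_s\circ H$, and $f'+\ep\sigma_j$ has no zero on $I_j$. So on each level set of $H$ in $W_{j,s}$, the field $X_{F_s}$ is a nonzero constant multiple of $X_H$. Hence $W_{j,s}$ is invariant under the flow of $F_s$, and by the hypothesis on $H$ it contains no critical point and no contractible closed orbit.

On the complement of $\bigcup_jW_{j,s}$ the function $f\circ\theta_s\circ H$ is locally constant, so there $X_{F_s}=\ep X_{m\circ\Theta_s}$. The fields $X_{m\circ\Theta_s}$, $0\leq s\leq 1$, are uniformly $C^1$-bounded on $M$. A sufficiently $C^1$-small vector field on a closed manifold has no nonconstant closed orbit of period at most $1$ (apply Yorke's estimate \cite{Y} after embedding $M$ in Euclidean space). Thus (a) holds for all $s$ once $\ep$ is small. Finally, at a critical point $p$ we have $d_p\phi^t_{F_s}=e^{t\ep A}$, where $A$ is the linearization of $X_{m\circ\Theta_s}$ at $p$. As $m\circ\Theta_s$ is Morse, $A$ is invertible. For small $\ep$ and $0<t\leq1$ the eigenvalues of $t\ep A$ are therefore nonzero and of modulus less than $2\pi$, which gives (b).
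\end{proof}

\begin{cor}\label{max}
For every $f\in C_c^\infty(0,1)$ we have $c(f\circ H)=\max f$.
\end{cor}

\begin{proof}
By Lemma \ref{approx} at $s=0$, the function $f\circ H$ is a uniform limit of admissible functions. Propositions \ref{oh} and \ref{axioms}(i) give $c(f\circ H)=\max(f\circ H)$, and this is $\max f$ because $[0,1]\subset H(M)$.
\end{proof}

(This is also a special case of \cite[Proposition 4.1]{U10}.) We next bring in a loop.

\begin{lemma}\label{loop}
Let $L$ be a Hamiltonian with $\phi_L^1=1_M$. Then $\Spec(L)$ is countable. If $F$ is admissible, then $L\#F$ is nondegenerate and
\[
\Spec(L\#F)\subset\Spec(L)+\{\text{critical values of }F\}.
\]
\end{lemma}

\begin{proof}
Write $\psi_t=\phi_L^t$. Since $M$ is connected, the loops $t\mapsto\psi_t(x)$ are all freely homotopic. They are contractible, for otherwise $L$ would be vacuously nondegenerate with empty spectrum, contrary to Proposition \ref{axioms}(ii). Given a smooth path $x(r)$ in $M$, put $u(r,t)=\psi_t(x(r))$ and drag a capping disc along the loops $u(r,\cdot)$. The derivative of the action with respect to $r$ is
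\[
\int_0^1\big(-\omega(\partial_ru,X_L)+dL_t(\partial_ru)\big)\,dt=0.
\]
So $\Spec(L)$ is a single coset of the countable group $\langle[\omega],\pi_2(M)\rangle$.

Now let $\gamma(t)=\psi_t(\phi_F^t(x))$ be a contractible $1$-periodic orbit of $L\#F$; in particular $\phi_F^1(x)=x$. The square $(r,t)\mapsto\psi_r(\phi_F^t(x))$ gives a homotopy from $\gamma$ to the concatenation of the loops $r\mapsto\psi_r(x)$ and $t\mapsto\phi_F^t(x)$. The first of these is contractible, hence so is the second, and by (a) $x$ is a critical point of $F$. Since $\phi^1_{L\#F}=\phi_F^1$, nondegeneracy follows from (b). Moreover $\gamma(t)=\psi_t(x)$ is an orbit of $L$, and $(L\#F)(t,\gamma(t))=L(t,\gamma(t))+F(x)$. Therefore $\mathcal{A}_{L\#F}([\gamma,w])=\mathcal{A}_L([\gamma,w])+F(x)$ for every capping $w$.
\end{proof}

\begin{prop}\label{slide}
If $\phi_L^1=1_M$ and $f\in C_c^\infty(0,1)$, then
\[
c\big((f\circ\theta_1\circ H)\#L\big)=c\big((f\circ H)\#L\big).
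\]
\end{prop}

\begin{proof}
Take $F_s$ as in Lemma \ref{approx}. The function $s\mapsto c(L\#F_s)$ is continuous by Proposition \ref{axioms}(i). By Proposition \ref{axioms}(ii) and Lemma \ref{loop} it takes values in a fixed countable set, so it is constant. Since $\|L\#F-L\#F'\|_{C^0}=\|F-F'\|_{C^0}$ for any $F,F'$, letting $\delta\to0$ gives
\[
c\big(L\#(f\circ\theta_1\circ H)\big)=c\big(L\#(f\circ H)\big).
\]
The order of the factors is immaterial. Indeed, for autonomous $F$ the paths $t\mapsto\phi_F^{rt}\phi_L^t\phi_F^{(1-r)t}$, $0\leq r\leq1$, form a homotopy rel endpoints from the flow of $L\#F$ to that of $F\#L$. These two Hamiltonians have the same mean values because Hamiltonian flows preserve volume, so Proposition \ref{axioms}(iii) applies.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{norm}]
The Hamiltonian $f\circ H$ has oscillation $\max f-\min f$. We must show that any $G$ with $\phi_G^1=\phi^1_{f\circ H}$ has oscillation at least as large.

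Choose $a,b\in(0,1)$ with $f(a)=\max f$ and $f(b)=\min f$, and a vector field $\xi\in C_c^\infty(0,1)$ whose flow has $\theta_1(b)=a$. Put
\[
D=(f\circ\theta_1-f)\circ H,\qquad L=(-f\circ H)\#G.
\]
By Corollary \ref{max},
\begin{equation}\label{cD}
c(D)\geq f(\theta_1(b))-f(b)=\max f-\min f.
\end{equation}
We have $\phi_L^1=1_M$. The flow of any function of $H$ preserves $H$, so on functions of $H$ the operation $\#$ is addition. Hence $(f\circ H)\#L=G$ and $(f\circ\theta_1\circ H)\#L=D\#G$, and Proposition \ref{slide} says that
\begin{equation}\label{same}
c(D\#G)=c(G).
\end{equation}
At time $t$ the difference $D\#G-D$ is $G_t\circ(\phi_D^t)^{-1}$, whose minimum is $\min G_t$. Two applications of Proposition \ref{axioms}(i) now give
\[
c(D)+\int_0^1\min G_t\,dt\ \leq\ c(D\#G)\ =\ c(G)\ \leq\ \int_0^1\max G_t\,dt.
\]
So $\osc G\geq c(D)\geq\max f-\min f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
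Choose $g_1,g_2,\ldots\in C_c^\infty(0,1)$ with disjoint supports, each having image $[0,1]$. For $v\in\R^\infty$ let $f_v=\sum_iv_ig_i$ and $\Phi(v)=\phi^1_{f_v\circ H}$. Since $(f_v\circ H)\#(f_w\circ H)=f_{v+w}\circ H$, the map $\Phi$ is a homomorphism. Also $\max f_v=\max_iv_i$ and $\min f_v=\min_iv_i$, because $0$ occurs among the $v_i$. By Theorem \ref{norm},
\[
d(\Phi(v),\Phi(w))=\|\Phi(w-v)\|=\osc(v-w)\geq\|v-w\|_{\ell_\infty}.\qedhere
\]
\end{proof}

\begin{remark}
The same equalities hold for the spectral norm, which is the infimum of $c(G)+c(\bar G)$ over all $G$ generating a given map, where $\bar G_t=-G_t\circ\phi_G^t$. This norm is at most Hofer's. In the other direction, the triangle inequality $c(K\#K')\leq c(K)+c(K')$ and \eqref{same} give $c(D)=c(D\#G\#\bar G)\leq c(G)+c(\bar G)$, and \eqref{cD} applies as before.
\end{remark}

\appendix
\section{The maximum of an admissible function}

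We recall how Proposition \ref{oh} follows from the construction of Floer homology. Nothing here is new: Step 1 is a variant of an argument of Kerman and Lalonde \cite{KL}, and Step 2 is from \cite[Section 5]{Oh05b}.

Let $F$ be admissible. Choose a $t$-independent compatible almost complex structure $J$ for which the gradient flow of $F$ is Morse--Smale \cite[Theorem 8.1]{SZ}. Let $\beta\co\R\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. A \emph{cap} is a finite-energy solution $u\co\R\times S^1\to M$ of
\[
\partial_su+J\big(\partial_tu-\beta(s)X_F(u)\big)=0.
\]
It extends over $s=-\infty$ and converges to an orbit $\gamma$ as $s\to+\infty$, so it defines a capped orbit $[\gamma,u]$. We quote two foundational facts.
\begin{itemize}
\item[(A)] The fundamental class is represented by the cycle $\alpha$ whose coefficients are the counts, virtual in general, of caps of index zero \cite{PSS}, \cite{Lu}.
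\item[(B)] The circle acts on the compactified moduli spaces of Floer trajectories of $(F,J)$ by rotating $t$. The perturbations defining the boundary operator can be chosen so that a moduli space on which this action has finite stabilizers contributes zero \cite[Section 22]{FO}, \cite[Section 5]{Oh05b}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{oh}]
By Proposition \ref{axioms}(i) we may assume that $\max F=0$, and then $c(F)\leq0$. Let $p$ be a maximum point, and let $\hat p$ be the constant orbit at $p$ with its constant capping. Its action is $0$, so it suffices to show that $\hat p$ occurs in every cycle homologous to $\alpha$.

\textit{Step 1: $\hat p$ occurs in $\alpha$.} Every cap satisfies
\begin{equation}\label{energy}
\int|\partial_su|^2\,ds\,dt=-\mathcal{A}_F([\gamma,u])+\int\beta'(s)F(u)\,ds\,dt\leq-\mathcal{A}_F([\gamma,u]).
\end{equation}
Thus the only cap representing $\hat p$ is the constant one. There are no broken or bubbled configurations representing $\hat p$, since these would contain a cap of positive action. By Definition \ref{adm}(b), the Conley--Zehnder index of $\hat p$ for $\lambda F$ is independent of $\lambda\in(0,1]$. It is thus the index of the maximum of a small Morse function, and the constant cap has index zero. An element of the kernel of its linearization is a cap in the vector space $T_pM$, asymptotic to $0$, for the quadratic part of $F$ at $p$. This quadratic form is nonpositive, so \eqref{energy} shows that the element vanishes. The constant cap is therefore regular, and $\hat p$ has coefficient $\pm1$ in $\alpha$.

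\textit{Step 2: $\hat p$ occurs in no boundary.} By (B), it is enough to show that no Floer trajectory ending at $p$, possibly broken or bubbled, is fixed by the whole circle. Suppose that one were, and let $u$ be its last cylindrical component. Then $u$ carries no bubbles, because the $t$-coordinates of their attaching points would form a nonempty finite set invariant under all rotations. So $u$ is nonconstant, by stability. Each rotation of $u$ agrees with an $s$-translate of $u$. That translation is trivial, since the action strictly decreases in $s$ and is unchanged by rotation. Hence $u$ is independent of $t$. It is then a nonconstant negative gradient line of $F$ converging in forward time to a global maximum, which is impossible.
\end{proof}

\end{document}
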